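# Nonabelian Landau–Ginzburg mirror symmetry for Fermat polynomials, from one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priddis, Ward and Williams proved that, for a Fermat polynomial with a group generated by diagonal symmetries and even permutations, mirror symmetry exchanges the untwisted sector with the narrow diagonal sectors. We give a short proof: take the tensor product of a one-variable identity, then take invariants. In a separate section we replace "one variable" by "one cycle" and obtain the mirror isomorphism of the entire state spaces, under a hypothesis weaker than the parity condition of Ebeling and Gusein-Zade.

## 1. Introduction

### 1.1. The theorem

Let $W=x_1^{d_1}+\dots+x_N^{d_N}$ with all $d_i\ge2$, so that $W^T=W$. Put $e(t)=\exp(2\pi\sqrt{-1}\,t)$. The group of diagonal symmetries of $W$ is $D=\bigoplus_i\frac1{d_i}\mathbb Z/\mathbb Z$, where $h$ acts on $\mathbb C^N$ by $\operatorname{diag}(e(h_i))$. It carries the perfect symmetric pairing
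$$\langle h,b\rangle=e\Big(\sum_i d_ih_ib_i\Big).$$
The dual $H^T$ of a subgroup $H\le D$ is its annihilator. Since $|H||H^T|=|D|$, we have $H^{TT}=H$.

Let $K$ be a group of even permutations of the coordinates that preserves $W$ and normalizes $H$. For $\sigma\in K$ and $b\in D$, write $\sigma(b)=\sigma b\sigma^{-1}$ for the permuted vector. The pairing is $K$-invariant, so $K$ also normalizes $H^T$. Set
$$G=HK,\qquad G^\star=H^TK.$$

For $g\in DK$, the *sector* $\Omega_g$ is the Milnor ring of $W|_{\operatorname{Fix}g}$ times a volume form on $\operatorname{Fix}g$. It is graded by $\deg x_i=\deg dx_i=1/d_i$. An element $\gamma\in DK$ maps $\Omega_g$ to $\Omega_{\gamma g\gamma^{-1}}$ by push-forward. We call this the *ordinary action*.

If $\operatorname{Fix}g=0$, then $g$ is *narrow*. In that case $\Omega_g$ is spanned by the constant $1$, denoted $[g]$, and $\gamma[g]=[\gamma g\gamma^{-1}]$.

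The state spaces are
$$\mathcal A=\Big(\bigoplus_{g\in G}\Omega_g\Big)^{G},\qquad \mathcal B=\Big(\bigoplus_{g\in G^\star}\Omega_g\Big)^{G^\star}.$$
If $g$ has eigenvalues $e(\alpha_i)$ with $0\le\alpha_i<1$, put $\operatorname{age}g=\sum\alpha_i$. The bidegrees of a homogeneous $\omega\in\Omega_g$ on the two sides are
$$
\begin{aligned}
\text{A:}&\quad(\deg\omega+\operatorname{age}g,\ \ \dim\operatorname{Fix}g-\deg\omega+\operatorname{age}g),\\
\text{B:}&\quad(\deg\omega+\operatorname{age}g,\ \ \deg\omega+\operatorname{age}g^{-1}).
\end{aligned}
$$
Let $\mathcal A_0,\mathcal B_0$ be the parts of the state spaces in the untwisted sector $\Omega=\Omega_{\mathrm{id}}$. Let $\mathcal A_{\rm nar},\mathcal B_{\rm nar}$ be the parts in the narrow diagonal sectors.

**Theorem 1** (Priddis–Ward–Williams [PWW, Theorem 5.2]). *There are isomorphisms of bigraded vector spaces*
$$\mathcal A_0\cong\mathcal B_{\rm nar}\qquad\text{and}\qquad\mathcal A_{\rm nar}\cong\mathcal B_0.$$

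Our conventions differ from those of [PWW] in three harmless ways. They subtract the same constant $\sum 1/d_i$ from every entry of every bidegree. They assume $(1/d_1,\dots,1/d_N)\in H$, which we do not need. They write the action on $\Omega$ with transposes, which replaces $h$ by $-h$ and changes no invariants.

### 1.2. Previous work

For $K=1$, Krawitz [Kr] constructed an isomorphism $\mathcal A\cong\mathcal B$ for all invertible polynomials.

The simplest proof of Theorem 1 that I know in the literature is the original one. It first proves that Krawitz's map on monomials is surjective and injective. It then shows that a sum of monomials is $G$-invariant exactly when its image lies in the $G^\star$ state space, treating $H$ and $K$ separately. Finally it compares bidegrees, using two lemmas to reduce sums to single terms [PWW, Lemmas 4.9 and 4.14]. Bijectivity of the second map is left as analogous.

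Later work extends Krawitz's map to more sectors. Ebeling and Gusein-Zade [EG1] introduced the *parity condition*
$$\dim(\mathbb C^N)^{K'}\equiv N\pmod 2\quad\text{for every subgroup }K'\le K.\tag{PC}$$
In [EG2] they conjecture that, under (PC), mirror symmetry holds separately on each *level*, that is, over each conjugacy class of $K$. They prove partial results in this direction.

Basalaev and Ionov [BI] obtained the full isomorphism under (PC) when $d_1=\dots=d_N=N$ is prime and $H$ is the scalar subgroup or its dual. Clawson, Johnson, Morais, Priddis and White [CJMPW] obtained it for invertible polynomials under two technical conditions. These hold when $K$ has odd prime order, and their relation to (PC) is left open there.

### 1.3. What is new

Section 2 proves Theorem 1 directly from the definitions. The map is still Krawitz's, but we treat it as a single isomorphism of representations of $DK$ that does not depend on $H$. This has three effects.

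* Bijectivity, equivariance under $D$ and preservation of degree are checked only for $N=1$.
* There is no comparison of $G$-invariant sums with $G^\star$-invariant sums. The two sides of each isomorphism are invariants of the *same* group.
* Both isomorphisms are restrictions of one map, and neither auxiliary lemma is needed.

The device is to let $D$ act on sectors by characters. This is the *quantum symmetry* of the physics literature [V]. The principle that mirror symmetry exchanges it with ordinary symmetry goes back at least to [BH]. See [CK, §6] for a mathematical version for diagonal groups.

The method also gives a stronger result, which to my knowledge is new. If $\tau$ commutes with $\sigma$, it permutes the cycles of $\sigma$, where fixed points count as cycles. Let $\varepsilon_\sigma(\tau)$ be the sign of this permutation.

**Theorem 2.** *Suppose that $\varepsilon_\sigma(\tau)=1$ for all commuting $\sigma,\tau\in K$, as is the case under (PC). Then the isomorphisms of Theorem 1 extend to a bigraded isomorphism $\mathcal A\cong\mathcal B$ that respects levels.*

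Theorem 2 is proved in Section 3 and plays no part in the proof of Theorem 1.

## 2. Proof of Theorem 1

Let $Y$ be the span of the $[b]$ for all narrow $b\in D$, graded by age. Define a new action of $DK$ on $Y$ by
$$h*[b]=\langle h,b\rangle^{-1}[b],\qquad \sigma*[b]=[\sigma(b)].$$

**Claim.** *$\Omega\cong Y$ as graded representations of $DK$.*

For $N=1$ we have $\Omega=\big(\mathbb C[x]/(x^{d-1})\big)\,dx$, and we match the bases by
$$x^{a-1}dx\longleftrightarrow[a/d]\qquad(0<a<d).$$
Both vectors have degree $a/d$, and $h$ multiplies both by $e(-ah)$. For general $N$, the spaces $\Omega$ and $Y$ are the tensor products of their one-variable versions. The group $K$ acts on both by permuting the factors, with no sign on $\Omega$ because its elements are even. This proves the claim.

Now take invariants. The new action of $H$ fixes $[b]$ exactly when $b\in H^T$. Hence $Y^G$ is the $K$-invariant part of the span of the $[b]$ with $b\in H^T$ narrow. This is $\mathcal B_{\rm nar}$, because the ordinary action of $H^T$ fixes every $[b]$. Replacing $H$ by $H^T$ and using $H^{TT}=H$ gives $Y^{G^\star}=\mathcal A_{\rm nar}$. Therefore
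$$\mathcal A_0=\Omega^G\cong Y^G=\mathcal B_{\rm nar},\qquad \mathcal B_0=\Omega^{G^\star}\cong Y^{G^\star}=\mathcal A_{\rm nar}.$$

For narrow $b$, written with $0<b_i<1$, we have $\operatorname{age}(-b)=\sum(1-b_i)=N-\operatorname{age}b$. So the definitions of the bidegrees read:

| element of degree $t$ | A-bidegree | B-bidegree |
|---|---|---|
| in $\Omega$ | $(t,\,N-t)$ | $(t,\,t)$ |
| in $Y$ | $(t,\,t)$ | $(t,\,N-t)$ |

Thus both isomorphisms preserve bidegree. ∎

## 3. The entire state space: proof of Theorem 2

The plan is the same: exchange the two actions of $D$ on one tensor factor, take the tensor product, and take invariants. The factors are now indexed by the cycles of a permutation. This factorization of sectors, and the link between (PC) and the signs $\varepsilon_\sigma(\tau)$, already appear in [BI]. The additional ingredient is the Fourier basis (2) below.

### 3.1. Reduction to an intertwining map

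For $\sigma\in K$, put $U_\sigma=\bigoplus_{h\in D}\Omega_{h\sigma}$. Each $k\in D$ acts on this space in two ways:

* $S_k$ is the ordinary action, which maps $\Omega_{h\sigma}$ to $\Omega_{(h+k-\sigma(k))\sigma}$;
* $Q_k$ multiplies $\Omega_{h\sigma}$ by $\langle k,h\rangle^{-1}$.

For subgroups $L,L'\le D$, let $U_\sigma(L,L')$ be the subspace fixed by all $S_k$ with $k\in L$ and all $Q_k$ with $k\in L'$.

The vectors fixed by all $Q_k$ with $k\in H^T$ form the space $\bigoplus_{h\in H}\Omega_{h\sigma}$. As $\sigma$ varies, $G$ permutes these spaces according to conjugation in $K$. The stabilizer of the one indexed by $\sigma$ is $H\cdot Z(\sigma)$, where $Z(\sigma)$ is the centralizer of $\sigma$ in $K$. The same holds with $H$ and $H^T$ exchanged. Summing over representatives of the conjugacy classes of $K$, we get the decompositions into levels
$$\mathcal A\cong\bigoplus_{\sigma}U_\sigma(H,H^T)^{Z(\sigma)},\qquad \mathcal B\cong\bigoplus_{\sigma}U_\sigma(H^T,H)^{Z(\sigma)}.\tag{1}$$

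We will construct a linear bijection $M:U_\sigma\to U_\sigma$ with these properties:

**(a)** $MS_k=Q_kM$ and $MQ_k=S_{\sigma^{-1}(k)}M$ for all $k\in D$.

**(b)** $M$ carries the A-bigrading to the B-bigrading.

**(c)** $M\tau=\varepsilon_\sigma(\tau)\,\tau M$ for all $\tau\in Z(\sigma)$.

This suffices. Since $\sigma$ normalizes $H^T$, property (a) shows that $M$ maps $U_\sigma(H,H^T)$ onto $U_\sigma(H^T,H)$. When $\varepsilon_\sigma$ is trivial, (b) and (c) then identify corresponding summands in (1).

### 3.2. One cycle

Let $\sigma$ be an $\ell$-cycle, of either parity, acting on $W=x_1^d+\dots+x_\ell^d$. The definitions of $U_\sigma$, $S_k$ and $Q_k$ still make sense. We construct $M$ satisfying (a) and (b).

For $b\in D$, let $s(b)\in[0,1)$ be the fractional part of $\sum b_i$. The characteristic polynomial of $b\sigma$ is $\lambda^\ell-e(s(b))$, so
$$\operatorname{age}(b\sigma)=s(b)+\tfrac{\ell-1}2,$$
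and $b\sigma$ is narrow exactly when $s(b)\ne0$. In that case put $n_b=[b\sigma]$.

If $s(h)=0$, then $h=v-\sigma(v)$ for some $v\in D$, unique modulo the subgroup $\Delta$ of constant vectors. Hence the non-narrow sectors are exactly the $S_v\Omega_\sigma$ with $v\in D/\Delta$. The fixed locus of $\sigma$ is the line $x_1=\dots=x_\ell=y$, on which $W=\ell y^d$. So $\Omega_\sigma$ has the basis $\eta_{a/d}=y^{a-1}dy$, $0<a<d$.

For $s(b)\neq0$, define
$$f_b=\sum_{v\in D/\Delta}\langle v,b\rangle\,S_v\,\eta_{s(b)}.\tag{2}$$
The summands are well defined, because $v\in\Delta$ multiplies $\eta_{s(b)}$ by $\langle v,b\rangle^{-1}$. Using $\langle k,v-\sigma(v)\rangle=\langle v,k-\sigma^{-1}(k)\rangle$, we find
$$
\begin{aligned}
S_kf_b&=\langle k,b\rangle^{-1}f_b,&\qquad Q_kf_b&=f_{b-k+\sigma^{-1}(k)},\\
Q_kn_b&=\langle k,b\rangle^{-1}n_b,&\qquad S_kn_b&=n_{b+k-\sigma(k)}.
\end{aligned}\tag{3}
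$$
Each $f_b$ is nonzero, since its summands lie in different sectors. By (3), the $f_b$ are eigenvectors for distinct characters of $D$, so they are independent. There are $(d-1)d^{\ell-1}$ of them, which is the total dimension of the non-narrow sectors. Hence the $f_b$ and $n_b$ together form a basis of $U_\sigma$.

Define
$$Mf_b=n_b,\qquad Mn_b=f_{\sigma^{-1}(b)}.$$
Property (a) follows from (3):
$$
\begin{aligned}
MS_kf_b&=\langle k,b\rangle^{-1}n_b=Q_kMf_b,\\
MS_kn_b&=f_{\sigma^{-1}(b)+\sigma^{-1}(k)-k}=Q_kMn_b,\\
MQ_kf_b&=n_{b-k+\sigma^{-1}(k)}=S_{\sigma^{-1}(k)}Mf_b,\\
MQ_kn_b&=\langle k,b\rangle^{-1}f_{\sigma^{-1}(b)}=S_{\sigma^{-1}(k)}Mn_b.
\end{aligned}
$$

For (b), put $t=s(b)+\frac{\ell-1}2$. The form $f_b$ has degree $s(b)$. It is supported on sectors $g$ with $\dim\operatorname{Fix}g=1$ and $\operatorname{age}g=\operatorname{age}g^{-1}=\frac{\ell-1}2$. We obtain the same table as before:

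| | A-bidegree | B-bidegree |
|---|---|---|
| $f_b$ | $(t,\,\ell-t)$ | $(t,\,t)$ |
| $n_b$ | $(t,\,t)$ | $(t,\,\ell-t)$ |

Since $s(\sigma^{-1}(b))=s(b)$, this proves (b).

Finally, a relabelling $\tau$ of the variables that carries one cycle to another sends $f_b$ to $f_{\tau(b)}$ and $n_b$ to $n_{\tau(b)}$. It therefore intertwines the corresponding maps $M$.

### 3.3. Several cycles

Let $\sigma\in K$ have cycles $c_1,\dots,c_r$. The exponents $d_i$ are constant on each cycle. Taking wedge products in this order gives
$$U_\sigma=U_{c_1}\otimes\dots\otimes U_{c_r}.$$
The operators $S_k$ and $Q_k$ act factor by factor, and bidegrees add. So the tensor product $M_0$ of the one-cycle maps satisfies (a) and (b). To obtain (c), we insert the signs of the Hodge star.

For $I\subseteq\{1,\dots,r\}$, let $U^I$ be spanned by the products with a factor $f_b$ in each position in $I$ and a factor $n_b$ in each other position. Then $S_k$ and $Q_k$ preserve $U^I$, and $M_0U^I=U^{I^c}$.

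Take anticommuting symbols $\theta_1,\dots,\theta_r$, and let $\theta_I$ be their product over $I$ in increasing order. Define signs $\delta(I)$ by
$$\theta_I\,\theta_{I^c}=\delta(I)\,\theta_1\cdots\theta_r,\tag{4}$$
and put $M=\delta(I)M_0$ on $U^I$. This map still satisfies (a) and (b).

An element $\tau\in Z(\sigma)$ permutes the cycles, and hence the symbols $\theta_m$. Write $\tau\theta_I=\kappa(I)\theta_{\tau I}$ with $\kappa(I)=\pm1$. The $f_b$ are $1$-forms and the $n_b$ are $0$-forms, so $\tau$ acts on $U^I$ as $\kappa(I)\tau_0$. Here $\tau_0$ relabels the variables and reorders the tensor factors without signs. It commutes with $M_0$ by the last paragraph of §3.2.

Applying $\tau$ to (4) gives $\kappa(I)\kappa(I^c)\delta(\tau I)=\varepsilon_\sigma(\tau)\delta(I)$. Therefore, on $U^I$,
$$M\tau=\kappa(I)\delta(\tau I)\,M_0\tau_0=\varepsilon_\sigma(\tau)\,\kappa(I^c)\delta(I)\,\tau_0M_0=\varepsilon_\sigma(\tau)\,\tau M.$$
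This is (c), so $\mathcal A\cong\mathcal B$ level by level.

For $\sigma=\mathrm{id}$ and $I$ empty or full, we have $\delta(I)=1$, and $M$ restricts to the isomorphism of Section 2 or its inverse.

It remains to see that (PC) implies the hypothesis. The permutation $\sigma$ has $\dim\operatorname{Fix}\sigma$ cycles, and $\tau$ has $\dim(\operatorname{Fix}\sigma\cap\operatorname{Fix}\tau)$ orbits on them. Hence
$$\varepsilon_\sigma(\tau)=(-1)^{\dim\operatorname{Fix}\sigma-\dim(\operatorname{Fix}\sigma\,\cap\,\operatorname{Fix}\tau)},\tag{5}$$
which equals $1$ under (PC). ∎

### 3.4. Two consequences

**The parity condition is not necessary.** Let $K=(\mathbb Z/2)^3$ act regularly on the variables of $x_1^8+\dots+x_8^8$, and let $H$ be the scalar subgroup of $D$. Every element of $K$ is even. A subgroup generated by two elements has $8$, $4$ or $2$ orbits, so (5) and Theorem 2 give $\mathcal A\cong\mathcal B$. But $K$ itself has one orbit, so (PC) fails. Thus the necessity suggested in [PWW, §6.2] does not hold. An example without (PC) that involves odd permutations appears in [BI].

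**The failure in [PWW, Example 6.4] is a sign.** Without the hypothesis of Theorem 2, properties (a)–(c) still identify the level $\sigma$ of $\mathcal B$ with the subspace of $U_\sigma(H,H^T)$ on which $Z(\sigma)$ acts by $\varepsilon_\sigma$.

In that example $W$ is the Fermat quintic, $H$ is the scalar subgroup and $K$ is the Klein four-group. For $\sigma=(12)(34)$ and $\tau=(13)(24)$ we have $\varepsilon_\sigma(\tau)=-1$. The space $U_\sigma(H,H^T)$ is spanned by four narrow classes and by the twelve forms
$$y_1^ay_2^by_3^c\,dy_1\wedge dy_2\wedge dy_3,\qquad 0\le a,b,c\le3,\quad a+b+c\in\{2,7\},$$
on $\operatorname{Fix}\sigma$. The element $\tau$ fixes the narrow classes and swaps $y_1$ with $y_2$.

The A-side is the $+1$ eigenspace of $\tau$, consisting of the four narrow classes and four antisymmetric polynomials. The B-side corresponds to the $-1$ eigenspace, consisting of eight symmetric polynomials. The dimensions agree and the bidegrees do not, as in the last table of [PWW].
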